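\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ba}{\mathbf{a}}
\allowdisplaybreaks

\title{Hurwitz and Markov theorems for $\liminf_{N\to\infty}\prod_{r=1}^N|2\sin\pi r\alpha|$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1959, Erd\H{o}s and Szekeres asked whether
$$L(\alpha)=\liminf_{N\to\infty}\prod_{r=1}^N|2\sin\pi r\alpha|$$
always vanishes. The golden ratio $\varphi$ is known to be a counterexample. We show that it is the strongest one: $L(\alpha)\le L(\varphi)=2.407\ldots$ for all $\alpha$. We then prove the full analogue of Markov's theorem. There are explicit quadratic irrationals $\alpha_n$ for which $L(\alpha_n)$ decreases strictly to a constant $C_\infty=1.97\ldots$, every $\alpha$ with $L(\alpha)>C_\infty$ is equivalent to one of them, and $L(\alpha)=C_\infty$ for uncountably many $\alpha$.
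\end{abstract}

\section{Introduction}
For irrational $\alpha\in(0,1)$ we consider the Sudler product and its lower limit,
$$P_N(\alpha):=\prod_{r=1}^N|2\sin\pi r\alpha|,\qquad L(\alpha):=\liminf_{N\to\infty}P_N(\alpha),$$
with the convention $P_0(\alpha)=1$.

Erd\H{o}s and Szekeres \cite{ES} asked whether $L(\alpha)=0$ for every $\alpha$, and Lubinsky \cite{Lu} proved this when the partial quotients are unbounded. Verschueren \cite{Ve} and, independently, Grepstad, Kaltenb\"ock and Neum\"uller \cite{GKN} answered the question by showing that $L(\varphi)>0$ for $\varphi=(\sqrt5-1)/2$. Aistleitner, Technau and Zafeiropoulos \cite{ATZ} found that $L([0;\overline b])>0$ exactly when $b\le5$. Hauke \cite{H1} determined these five values. In particular, $L(\varphi)$ is the constant $2.407\ldots$ of Verschueren and Mestel \cite{VM}. It is also known that $L(\alpha)=0$ if infinitely many partial quotients are at least $7$ (Hauke \cite{H2}), and that $L(\alpha)>0$ if all but finitely many are at most $3$ (Gayfulin and Hauke \cite{GH}).

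These results leave open how large $L(\alpha)$ can be, and for which $\alpha$ it is large. Our first result says that the original counterexample is extremal. As usual, two irrationals are \emph{equivalent} if their continued fractions have a common tail.

\begin{thm}\label{thm:hurwitz}
We have $L(\alpha)\le L(\varphi)$ for every $\alpha$. If $\alpha$ is not equivalent to $\varphi$, then $L(\alpha)\le L(\sqrt2-1)<L(\varphi)$.
\end{thm}

This resembles Hurwitz's theorem in Diophantine approximation, which is the first step in Markov's chain of theorems (see \cite{CF}). Our main result gives the whole chain for $L$. Writing powers for repetition, define words in the letters $1,2$ by
\begin{equation}\label{eq:words}
A_0=2,\quad B_0=1,\qquad A_{j+1}=A_j^5B_j^2,\quad B_{j+1}=A_j^7B_j^2 .
\end{equation}
Put $w_1=1$, $w_2=2$, and for $j\ge0$
$$w_{4j+3}=A_j^2B_j^2,\quad w_{4j+4}=A_j^3B_j^2,\quad w_{4j+5}=A_j^5B_j^2,\quad w_{4j+6}=A_j^7B_j^2 .$$

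\begin{thm}\label{thm:markov}
Let $\alpha_n=[0;\overline{w_n}]$ and $C_n=L(\alpha_n)$.
\begin{enumerate}[label=(\roman*)]
\item The sequence $(C_n)$ decreases strictly to a limit $C_\infty\in(1.97,1.98)$.
\item If $\alpha$ is equivalent to $\alpha_n$, then $L(\alpha)=C_n\inf_{M\ge0}P_M(\alpha)\le C_n$.
\item For all other $\alpha$ we have $L(\alpha)\le C_\infty$, with equality for uncountably many $\alpha$.
\end{enumerate}
\end{thm}

Thus $\{\alpha:L(\alpha)>c\}$ is countable if and only if $c\ge C_\infty$. The proof expresses each $\log C_n$ as a geometrically convergent series, from which one obtains the following approximate values.
$$\begin{array}{c|cccccc}
w_n&1&2&2211&22211&2222211&222222211\\\hline
C_n&2.407&2.1065&1.9787&1.9736&1.9732&1.9727
\end{array}$$
The first three periods are those of Markov's theorem, but from the fourth on the two theories differ. Substitutions like \eqref{eq:words} are known to govern the first limit point of some other spectra, for instance that of Cassaigne \cite{Ca}.

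We outline the proof in Section \ref{sec:strategy}, after fixing some notation.

\subsection{Continued fractions}
It is convenient to number the partial quotients from zero, so $\alpha=[0;a_0,a_1,\ldots]$. The convergents $p_k/q_k$ then satisfy $q_{-1}=0$, $q_0=1$ and $q_{k+1}=a_kq_k+q_{k-1}$. Put $\delta_k=(-1)^k(q_k\alpha-p_k)>0$, so that $\delta_{-1}=1$, $\delta_0=\alpha$ and
$$\delta_{k-1}=a_k\delta_k+\delta_{k+1},\qquad \omega_k:=[0;a_k,a_{k+1},\ldots]=\delta_k/\delta_{k-1}.$$
For $0<r<q_k$, the distance from $r\alpha$ to $\Z$ is at least $\delta_{k-1}$. If $a_i\le2$ for all $i\ge k$, then
\begin{equation}\label{eq:E2}
\omega_k\in[0.366,0.4227]\ \text{ if }a_k=2,\qquad \omega_k\in[0.577,0.733]\ \text{ if }a_k=1.
\end{equation}
Each $N$ with $q_n\le N<q_{n+1}$ has an \emph{Ostrowski representation} $N=\sum_{k=0}^nb_kq_k$, where $0\le b_k\le a_k$, $b_0<a_0$, $b_n\ne0$, and $b_{k-1}=0$ whenever $b_k=a_k$. Throughout, $\kappa=\sqrt2-1=[0;\overline2]$.

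\section{Strategy}\label{sec:strategy}
Most of the work concerns the subsequence $P_{q_k}(\alpha)$. Set
$$\Lambda(\alpha):=\liminf_{k\to\infty}\log P_{q_k}(\alpha),$$
so that $L(\alpha)\le e^{\Lambda(\alpha)}$. We call $\alpha$ \emph{limiting} if, for every $j$, some tail of $(a_k)$ is a concatenation of copies of $A_j$ and $B_j$.

\begin{lem}\label{lem:Lambda}
The numbers $\Lambda(\alpha_n)$ decrease strictly to a limit $\Lambda_\infty\in(0.679,0.681)$. If $\alpha$ is equivalent to $\alpha_n$, then $\Lambda(\alpha)=\Lambda(\alpha_n)$. All other $\alpha$ satisfy $\Lambda(\alpha)\le\Lambda_\infty$, with equality if $\alpha$ is limiting.
\end{lem}

Two further lemmas take us from the denominators $q_k$ to all $N$.

\begin{lem}\label{lem:reduction}
Suppose that $a_k\le2$ and $P_{q_k}(\alpha)\ge1.8$ for all $k\ge k_0$. Then
$$L(\alpha)=e^{\Lambda(\alpha)}\inf_{M\ge0}P_M(\alpha).$$
If $k_0=0$, then moreover $P_N(\alpha)\ge P_{q_n}(\alpha)$ whenever $q_n\le N<q_{n+1}$.
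\end{lem}

\begin{lem}\label{lem:small}
Suppose that $(a_k)$ takes values in $\{1,2\}$, begins with $22$, and contains none of $111$, $121$, $212$. Then $P_{q_k}(\alpha)\ge1.8$ for all $k\ge0$.
\end{lem}

The proof of Lemma \ref{lem:Lambda} rests on an exact formula for $\log P_{q_k}(\alpha)$, derived in Section \ref{sec:decomp}. For the relevant $\alpha$, the smallest values occur where $a_{k-1}a_k=12$. Changing a partial quotient before this position has an effect of order $1/d$, where $d$ is the continuant of the word in between. A change after it has an effect of order $1/d^2$. In Markov's theory both effects are of order $1/d^2$. The asymmetry selects the exponents $2,3,5,7$, and we show that the same selection repeats with $A_j,B_j$ in place of $2,1$.

\section{Decomposition}\label{sec:decomp}
Let $\gamma$ be Euler's constant and $\psi=\Gamma'/\Gamma$. Define
\begin{align*}
G(\omega)&=\log\Gamma(1+\omega)+\gamma\omega, & \Phi(\omega)&=\log2\pi\omega-G(\omega),\\
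\rho(\omega)&=2\sum_{b\ge1}\Big(\log\frac b\omega-\frac\omega{2b}-\psi\Big(\frac b\omega\Big)\Big), & g(\omega)&=\log2\pi\omega-\gamma-\rho(\omega),\\
\tau(u)&=\log\Big|\frac{1+u}{1-u}\Big|-2u, & E(d,d')&=\sum_{a,b\ge1}\tau\Big(\frac1{ad+bd'}\Big).
\end{align*}
An identity of Ramanujan and Guinand \cite[Theorem 1.1]{BD} states, in this notation, that
\begin{equation}\label{eq:ram}
g(\omega)=\omega g(1/\omega)\qquad(\omega>0).
\end{equation}
For a given position $k$ write $d_n=(\omega_k\omega_{k-1}\cdots\omega_{k-n+1})^{-1}$. Thus $d_0=1$, $d_1=1/\omega_k$ and $d_{n+1}=a_{k-n}d_n+d_{n-1}$. Starting from $R_{-1}=0$, put
\begin{gather}
R_k=g(\omega_k)-\omega_kR_{k-1},\qquad H_k=\sum_{n=1}^k(-1)^{n-1}E(d_n,d_{n+1}),\label{eq:R}\\
F_k=\Phi(\omega_k)-\omega_kR_{k-1}+H_k.\label{eq:F}
\end{gather}

\begin{lem}\label{lem:exact}
For all irrational $\alpha\in(0,1)$ and all $k\ge0$,
$$\log P_{q_k}(\alpha)=F_k-G\big((-1)^{k+1}\delta_k\big).$$
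\end{lem}

The function $V$ in the proof is a symmetrized logarithm of the double sine function (see \cite{KK}). Iterating a reciprocity law along the continued fraction is the method of Bettin and Drappeau \cite{BDr} for $q$-Pochhammer symbols at roots of unity. The recursion for $R_k$ is related to the cotangent reciprocity of Bettin and Conrey \cite{BC}.

\begin{proof}
For $d,d'>0$ let $f_d(z)=\log|2\sin(\pi z/d)|$ and
$$V(z;d,d')=g\Big(\frac d{d'}\Big)\frac zd-\sideset{}{^*}\sum_{a,b\ge0}\tau\Big(\frac z{ad+bd'}\Big).$$
The star means that $(0,0)$ is omitted and the other terms with $ab=0$ are halved. The series converges absolutely. The function $V$ is odd in $z$, homogeneous of degree zero, and symmetric in $d,d'$ by \eqref{eq:ram}. We claim that for $z\notin d\Z+d'\Z$,
\begin{equation}\label{eq:diff}
V(z+d;d,d')-V(z;d,d')=\tfrac12\big(f_{d'}(z)+f_{d'}(z+d)\big).
\end{equation}
Take $d=1$. For fixed $b$, the logarithms in the increment of the starred sum telescope in $a$. The row $b=0$ gives $-\frac12\log|z(z+1)|-\gamma$. With $x=bd'$, a row $b\ge1$ gives
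$$-\frac12\log\Big|1-\frac{z^2}{x^2}\Big|-\frac12\log\Big|1-\frac{(z+1)^2}{x^2}\Big|-2\Big(\log x-\frac1{2x}-\psi(x)\Big).$$
Summing over $b$ with Euler's product for the sine proves \eqref{eq:diff}.

For each $j\ge0$, the group $\Omega=\Z+\alpha\Z$ has the basis $\delta_j,\delta_{j-1}$. For $z\notin\Omega$ and $\xi\in\Omega$, define $\sigma_j(z,\xi)$ by the cocycle rule $\sigma_j(z,\xi+\xi')=\sigma_j(z,\xi)+\sigma_j(z+\xi,\xi')$ and
$$\sigma_j(z,\delta_j)=\tfrac12\big(f_{\delta_{j-1}}(z)+f_{\delta_{j-1}}(z+\delta_j)\big),\qquad\sigma_j(z,\delta_{j-1})=0.$$
This is consistent because $f_{\delta_{j-1}}$ has period $\delta_{j-1}$. With $V_j=V(\,\cdot\,;\delta_j,\delta_{j-1})$ we have
\begin{equation}\label{eq:cocycle}
\sigma_j(z,\xi)+\sigma_{j+1}(z,\xi)=V_j(z+\xi)-V_j(z).
\end{equation}
Indeed, it suffices to check $\xi=\delta_j$ and $\xi=\delta_{j-1}=a_j\delta_j+\delta_{j+1}$, and both cases are \eqref{eq:diff}.

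Now take $\xi=q_k\alpha-p_k=(-1)^k\delta_k$. Then
\begin{align*}
\sigma_0(z,\xi)&=\sum_{r=1}^{q_k}f_1(z+r\alpha)+\tfrac12\big(f_1(z)-f_1(z+\xi)\big),\\
(-1)^k\sigma_k(z,\xi)&=\tfrac12\big(f_{\delta_{k-1}}(z)+f_{\delta_{k-1}}(z+\xi)\big).
\end{align*}
We form the alternating sum of \eqref{eq:cocycle} over $j<k$ and let $z\to0$. Since $d_n=\delta_{k-n}/\delta_k$, this gives
$$\log P_{q_k}(\alpha)=\frac12\log\frac{2\sin\pi\delta_k}{\delta_{k-1}}+\frac12\log(2\sin\pi\omega_k)+\sum_{n=1}^k(-1)^nV(1;d_n,d_{n+1}).$$
From $G(u)=\sum_{a\ge1}(u/a-\log(1+u/a))$ we obtain
$$T(u):=\sum_{a\ge1}\tau(u/a)=G(-u)-G(u),\qquad\log\frac{\sin\pi u}{\pi u}=-G(u)-G(-u).$$
Finally,
$$V(1;d_n,d_{n+1})=\frac{g(\omega_{k-n})}{d_n}-E(d_n,d_{n+1})-\frac12T\Big(\frac1{d_n}\Big)-\frac12T\Big(\frac1{d_{n+1}}\Big).$$
The alternating sum is therefore $-\omega_kR_{k-1}+H_k+\frac12T(\omega_k)-\frac12(-1)^kT(\delta_k)$, and the lemma follows.
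\end{proof}

The definitions extend to bounded two-sided sequences $\ba=(a_k)_{k\in\Z}$. There $R_k$ is the bounded solution of \eqref{eq:R} and $H_k$ is an infinite series. Since $\omega_k\omega_{k+1}<1/2$, everything converges geometrically, and $F_0(\ba)$ is continuous on each space $\{1,\ldots,K\}^{\Z}$. Consequently, if $\alpha$ has bounded partial quotients, then
\begin{equation}\label{eq:limit}
\Lambda(\alpha)=\min\{F_0(\ba):\ba\text{ is a limit sequence of }\alpha\}.
\end{equation}
Here a \emph{limit sequence} is a limit point of the shifts $(a_{k+i})_i$ as $k\to\infty$.

The numerical inequalities in this paper come from evaluating $\Phi$, $g$ and $E$ at specified points. The next lemma controls the errors.

\begin{lem}\label{lem:est}
Let $0<\omega\le1$ and $0<d\le d'$.
\begin{enumerate}[label=(\roman*)]
\item We have $0\le\rho(\omega)\le0.275\omega^2$ and $G(\omega)\ge\gamma\omega^2$. For some $\vartheta\in[1,2]$,
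$$\rho(\omega)=\frac{\zeta(2)}6\omega^2-\frac{\zeta(4)}{60}\omega^4+\frac{\zeta(6)}{126}\omega^6-\frac{\zeta(8)}{120}\,\frac{\omega^8}{1+\vartheta\omega^2}.$$
\item If $R\le0.9$, then $g(\omega)-\omega R$ and $\Phi(\omega)$ increase on $(0,0.74]$, and $\Phi(\omega)-\omega R$ increases on $(0,0.43]$.
\item If $d+d'\ge5.72$, then $E(d,d')\le0.68/(dd'(d+d'))$ and $Z\le E(d,d')\le1.04Z$, where
$$Z=\frac1{3d}\sum_{b\ge1}\frac1{(bd'+d/2)^2+d^2/4}.$$
\item We always have $0\le H_k\le0.12\omega_k^2$. If $\omega_k\le0.4227$, then $H_k\le0.015$.
\end{enumerate}
\end{lem}

\begin{proof}
Binet's formula
$$\log x-\frac1{2x}-\psi(x)=2\int_0^\infty\frac{t\,dt}{(t^2+x^2)(e^{2\pi t}-1)}$$
gives $\rho(\omega)=\int\omega^2(1+s\omega^2)^{-1}d\mu(s)$ for a positive measure $\mu$ on $(0,\infty)$ with moments $c_i=2|\zeta(-2i-1)|\zeta(2i+2)$. Expanding leaves the remainder $-\omega^8\int s^3(1+s\omega^2)^{-1}d\mu$. By Jensen's inequality for $s^3d\mu$ and for $s^2d\mu$, this integral lies between $c_3/(1+\omega^2c_4/c_3)$ and $c_3/(1+\omega^2c_3/c_2)$. Here $1<c_3/c_2<c_4/c_3<2$. The series for $G$ shows that $G(\omega)/\omega^2$ decreases, and $G(1)=\gamma$. This proves (i). The same representations give $\rho'(\omega)\le0.55\omega$ and $G'(\omega)\le1.65\omega$, whence (ii).

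We have $\frac23u^3\le\tau(u)\le0.72u^3$ for $0\le u\le1/3$, and $\tau(u)\le0.68u^3$ for $0\le u\le0.175$. By convexity, $\sum_{a,b\ge1}(ad+bd')^{-3}$ is at most the integral over $[\frac12,\infty)^2$, which equals $1/(dd'(d+d'))$. For $x=a+bd'/d\ge2$, the number $x^{-3}$ lies between $1$ and $65/64$ times
$$\frac x{x^4+1/4}=\frac{1/2}{(x-1/2)^2+1/4}-\frac{1/2}{(x+1/2)^2+1/4},$$
which telescopes in $a$. This proves (iii).

The terms of $H_k$ decrease in size, so $0\le H_k\le E(1/\omega_k,1+1/\omega_k)$. The integral bound, with the constants $0.72$ and $0.68$, now gives (iv).
\end{proof}

\section{Proofs}

\subsection{Perturbed products}
As in \cite{GKN,ATZ}, we split $P_N$ into products of the form
$$P_{q_k}(\alpha,\varepsilon)=\prod_{r=1}^{q_k}\big|2\sin\pi(r\alpha+(-1)^k\varepsilon)\big|.$$
The next proof combines the pairing $r\leftrightarrow q_k-r$ of \cite{VM} with log-concavity, which is also used in \cite{ATZ,H1}.

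\begin{lem}\label{lem:pert}
Let $-\delta_k<\varepsilon\le\delta_{k-1}-\delta_k$. If $k=0$, assume also that $\varepsilon\le1-2\alpha$. Then
$$P_{q_k}(\alpha,\varepsilon)\ge\min(1,1+\varepsilon/\delta_k)\,P_{q_k}(\alpha).$$
\end{lem}

\begin{proof}
Write $P_{q_k}(\alpha,\varepsilon)=2\sin\pi(\delta_k+\varepsilon)\cdot\Pi_k(\varepsilon)$, where $\Pi_k$ is the product over $r<q_k$. On $(-\delta_{k-1},\delta_{k-1})$ the function $\Pi_k$ has no zeros, so it is log-concave. The pairing gives $\Pi_k(\varepsilon)=\Pi_k(-\delta_k-\varepsilon)$. Hence $\Pi_k\ge\Pi_k(0)$ on $[-\delta_k,0]$. Together with concavity of the sine, this settles the case $\varepsilon\le0$.

For $\varepsilon>0$, log-concavity reduces the claim to the right endpoint. If $k=0$, there is equality at $\varepsilon=1-2\alpha$. If $k\ge1$, then $(-1)^k(\delta_{k-1}-\delta_k)\equiv-(q_{k-1}+q_k)\alpha\pmod1$, and so
\[P_{q_k}(\alpha,\delta_{k-1}-\delta_k)=\frac{P_{q_k+q_{k-1}-1}(\alpha)}{P_{q_{k-1}-1}(\alpha)}=P_{q_k}(\alpha)\frac{\Pi_{k-1}(-\delta_k)}{\Pi_{k-1}(0)}\ge P_{q_k}(\alpha).\qedhere\]
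\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reduction}]
Let $N=\sum_{k\le n}b_kq_k$ and $\varepsilon_k=\sum_{i>k}(-1)^{i-k}b_i\delta_i$. Then
$$P_N(\alpha)=\prod_{k=0}^n\prod_{t=0}^{b_k-1}P_{q_k}(\alpha,t\delta_k+\varepsilon_k).$$
The digit conditions give $\varepsilon_k<\delta_{k+1}$, and also $\varepsilon_k>\delta_{k+1}-\delta_k$ when $b_k\ne0$. Lemma \ref{lem:pert} therefore applies to every factor, and
$$P_N(\alpha)\ge\prod_{b_k\ne0}\eta_kP_{q_k}(\alpha)^{b_k},\qquad\eta_k:=\min(1,1+\varepsilon_k/\delta_k)>\omega_{k+1}.$$
The factor with $k=n$ has $\eta_n=1$. Let $k_0\le k<n$ and $b_k\neq0$. If $\eta_k\ge0.577$, the $k$th factor exceeds $1.03$. Otherwise \eqref{eq:E2} forces $a_{k+1}=2$, so $b_{k+1}\le1$, and
$$b_{k+1}\delta_{k+1}+\varepsilon_{k+1}=-\varepsilon_k>0.423\,\delta_k>\delta_{k+1}.$$
Thus $b_{k+1}=1$ and $\varepsilon_{k+1}>0$, which implies $\eta_{k+1}=1$ and $k+1<n$. The factors at $k$ and $k+1$ have product at least $0.366\cdot1.8^2>1.03^2$, and such pairs are disjoint. If $N$ has $\nu\ge1$ nonzero digits of index at least $k_0$, we conclude that
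\begin{equation}\label{eq:digits}
P_N(\alpha)\ge c\cdot1.03^{\nu-1}P_{q_n}(\alpha).
\end{equation}
Here $c>0$ is independent of $N$, and we may take $c=1$ if $b_k=0$ for all $k<k_0$. This proves the second assertion.

For fixed $M$ we have $P_{N'+M}=P_{N'}(P_M+o(1))$ as $N'\alpha\to0$ modulo $1$. Taking $N'=q_k$ gives $L(\alpha)\le e^{\Lambda(\alpha)}P_M(\alpha)$, which is finite by \eqref{eq:limit}.

Conversely, choose $N_i\to\infty$ with $P_{N_i}(\alpha)\to L(\alpha)$. By \eqref{eq:digits}, the $N_i$ have boundedly many nonzero digits. Along a subsequence we may thus split the digits as $N_i=M+N_i'$, where $M$ is fixed and the lowest index occurring in $N_i'$ tends to infinity. Applying \eqref{eq:digits} to $N_i'$ with $c=1$ yields $L(\alpha)\ge e^{\Lambda(\alpha)}P_M(\alpha)$.
\end{proof}

\subsection{Forbidden patterns}
We use the monotonicity in Lemma \ref{lem:est}(ii) without further mention.

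\begin{lem}\label{lem:forbid}
If $\Lambda(\alpha)>0.679$, then some tail of $(a_k)$ takes values in $\{1,2\}$ and either is constant or avoids $111$, $121$ and $212$.
\end{lem}

\begin{proof}
We consider only large indices, so that $F_k>0.679$. By Lemma \ref{lem:est},
$$F_k=R_k+\gamma+\rho(\omega_k)-G(\omega_k)+H_k\le R_k+\gamma,$$
and hence $R_k>0.1$. If $a_k\ge3$, then $\omega_k<1/3$ and
$$F_k\le\log2\pi\omega_k-0.45\omega_k^2-0.1\omega_k<0.66.$$
So $a_k\le2$, and \eqref{eq:E2} applies.

Let $a_{k-1}a_k=12$. Then $\omega_{k-1}\ge0.7028$ and $\omega_{k-2}\le0.5873$. If $a_{k-2}=2$, then $R_{k-2}<g(0.4227)<0.36$. If $a_{k-3}a_{k-2}=11$, then $\omega_{k-3}\ge0.63$ and $\omega_{k-4}\le0.6135$, and \eqref{eq:R} gives in turn
$$R_{k-4}\le0.61,\qquad R_{k-3}\ge0.307,\qquad R_{k-2}\le0.456.$$
In both cases $R_{k-1}\ge g(0.7028)-0.7028\cdot0.456>0.455$, and
$$F_k\le\Phi(0.4227)-0.4227\cdot0.455+0.015<0.677,$$
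which is impossible. If $a_{k+1}=1$, then $\omega_k\le0.3881$. From $R_{k-3}>0.1$ we get $R_{k-2}\le0.578$, $R_{k-1}\ge0.369$ and $F_k<0.66$, again impossible. Thus every late occurrence of $12$ extends to $21122$, which proves the lemma.
\end{proof}

Let $\X_0$ be the set of two-sided sequences over $\{1,2\}$ avoiding $111$, $121$ and $212$. In such a sequence, runs of $1$'s have length two and runs of $2$'s have length at least two. The following bounds hold on $\X_0$.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
a_ka_{k+1}a_{k+2}&\omega_k&g(\omega_k)&R_k\\\hline
122&[0.7046,0.7076]&[0.7781,0.7814]&[0.396,0.420]\\
112&[0.5856,0.5867]&[0.6333,0.6350]&[0.512,0.541]\\
211&[0.3865,0.3868]&[0.2694,0.2702]&[0.161,0.206]\\
221&[0.4189,0.4191]&[0.3429,0.3434]&[0.166,0.278]\\
222&[0.4133,0.4144]&[0.3307,0.3332]&[0.157,0.269]
\end{array}
\end{equation}
To verify them, note that if $k$ belongs to one of the first three rows, then $k-1$ belongs to the next row. Otherwise $k-1$ belongs to the first or the last row. Substituting the endpoints shows that the intervals are preserved by $\omega_k=1/(a_k+\omega_{k+1})$ and by \eqref{eq:R}. Both recursions are contracting, so the bounds hold.

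We need two refinements:
\begin{align}
R_k&\in[0.2327,0.2368]&&\text{if }a_i=2\text{ for all }i\le k+2,\label{eq:ref1}\\
R_k&\in[0.399,0.409]&&\text{if $k$ is the second $1$ in a factor }22211222.\label{eq:ref2}
\end{align}
The first interval is again preserved by \eqref{eq:R}. In \eqref{eq:ref2} we have $\omega_k\ge0.7070$ and $\omega_{k-1}\le0.5859$. Starting from the last row of \eqref{eq:table}, we find
$$R_{k-3}\in[0.2302,0.2777],\qquad R_{k-2}\in[0.162,0.1812],\qquad R_{k-1}\in[0.527,0.539],$$
and one more step gives \eqref{eq:ref2}.

\begin{proof}[Proof of Lemma \ref{lem:small}]
The bounds for $\omega_k$ in \eqref{eq:table} apply. By induction from $R_{-1}=0$, the number $R_k$ lies in $[0,0.35]$ when $a_k=2$, in $[0.42,0.64]$ for the row $112$, and in $[0.32,0.49]$ for the row $122$. Since $H_k\ge0$, it follows that $F_k\ge0.63$ in each row. For $k\ge1$ we have $\delta_k\le1-2\alpha\le0.1734$, so $G(\pm\delta_k)<0.03$. Lemma \ref{lem:exact} gives $P_{q_k}(\alpha)>e^{0.6}>1.8$. Finally, $P_{q_0}(\alpha)=2\sin\pi\alpha>1.9$.
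\end{proof}

A position $k$ with $a_{k-1}a_k=12$ is called a \emph{cut}, and $F_k$ is its \emph{value}. Its \emph{past} is $(a_i)_{i<k}$ and its \emph{future} is $(a_i)_{i\ge k}$. Joining the past of one cut in $\X_0$ to the future of another gives a sequence in $\X_0$. Let $F^*$ be the value of the cut in $\ldots22211222\ldots$.

\begin{lem}\label{lem:noncut}
We have $0.679<F^*<0.680$. If a position $k$ of $\ba\in\X_0$ is neither a cut nor the end of a run of exactly three $2$'s, then $F_k>0.685$. At the last $2$ of each run in the sequence with period $22211$, we have $F_k>0.681$.
\end{lem}

\begin{proof}
At the cut defining $F^*$, formulas \eqref{eq:R} and \eqref{eq:F} and Lemma \ref{lem:est} give
$$\Phi(\kappa)=0.83780,\qquad\kappa R_{k-1}=0.16788,\qquad 0.0092<H_k<0.0099.$$
Here and below the equalities hold to within $3\cdot10^{-5}$, and four terms of $H_k$ suffice. At the last $2$ of the period $22211$ we have $\omega_k=0.38675$ and
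$$\Phi(\omega_k)=0.78337,\qquad\omega_kR_{k-1}=0.10594,\qquad H_k>0.0038.$$
This proves the first and last claims.

At positions that are not cuts, \eqref{eq:table} gives $F_k>0.72$, except in the row $211$. In that row, if the run has length $2$ or at least $4$, then $R_{k-2}\ge0.3307-0.4133\cdot0.269>0.2195$. Hence $R_{k-1}<0.252$ and $F_k\ge\Phi(0.3865)-0.3865\cdot0.252>0.685$.
\end{proof}

\subsection{Changing the past and the future}

\begin{lem}\label{lem:compare}
Let $\ba,\ba'\in\X_0$ both have a cut at $0$, and let primes refer to $\ba'$.
\begin{enumerate}[label=(\roman*)]
\item If $a_i=a_i'$ for $i>-n$, while $a_{-n}=1$ and $a'_{-n}=2$ for some $n\geq1$, then
$$F_0-F_0'=(-1)^n\Delta/d_n,\qquad|\Delta-(R_{-n}-R'_{-n})|<0.0002.$$
In particular, $0.126\le\Delta\le0.264$.
\item If the two cuts have the same past, then $F_0-F_0'=-s(\omega_1-\omega_1')$ with $0.24\le s\le0.31$.
\end{enumerate}
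\end{lem}

\begin{proof}
(i) Both pasts end in $2211$, so $n\ge5$ and $d_n>35$. The numbers $d_1,\ldots,d_n$ are the same for both sequences. By \eqref{eq:R}, the middle terms of \eqref{eq:F} differ by $(-1)^n(R_{-n}-R'_{-n})/d_n$. The series $H_0$ and $H_0'$ agree before the $n$th term. Their tails have the same sign, and each has size at most $0.68/(1.41\cdot2.41\,d_n^3)<0.0002/d_n$. Only the pair $22$ can be preceded by both letters. So position $-n$ belongs to the row $122$ for $\ba$ and to the row $222$ for $\ba'$, which gives the range of $\Delta$.

(ii) Put $x=[0;a_{-1},a_{-2},\ldots]$. Since $\X_0$ is invariant under reversal, $x\in[0.5856,0.5867]$. Set
$$\lambda=\frac1{2+x+\omega_1},\qquad h=F_0-\log2\pi\lambda=\log(1+x\omega_0)-G(\omega_0)-\omega_0R_{-1}+H_0.$$
For fixed $x$, $R_{-1}$ and $H_0$, the last expression decreases in $\omega_0\in[0.4133,0.4191]$. From \eqref{eq:table} and $0\le H_0\le0.015$ we get
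$$0.3326\le\lambda\le0.3365,\qquad-0.078\le h\le-0.049.$$
The same bounds hold for $\lambda'$ and $h'$, and we may assume $\lambda\ne\lambda'$.

For large even $K$, let $p/q=[0;a_{-K},\ldots,a_{-1}]$ and
$$h_K(z)=\log\big(q^{-1}P_{q-1}(p/q+z/q^2)\big),\qquad0\le z\le0.34.$$
Then $h_K(0)=0$. We have $[0;a_{-K},a_{-K+1},\ldots]=p/q+\lambda_K/q^2$ with $\lambda_K\to\lambda$, and Lemma \ref{lem:exact} gives $h_K(\lambda_K)\to h$. In the same way $h_K(\lambda_K')\to h'$. The partial fraction expansion of $1/\sin^2$ yields
$$-h_K''(z)=\sum_{t\ge1,\ q\nmid t}\Big(\frac{u_t^2}{(t+zu_t)^2}+\frac{(1-u_t)^2}{(t-z(1-u_t))^2}\Big),$$
where $u_t=r/q$ for the $r\in(0,q)$ with $rp\equiv t\pmod q$. Each summand lies between $(t^2+(t+0.34)^2)^{-1}$ and $(t-0.34)^{-2}$. Hence $0.6\le-h_K''\le3.2$ for large $K$.

Take the second divided difference of $h_K$ at $0,\lambda_K,\lambda_K'$ and let $K\to\infty$. We find
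$$\frac{h-h'}{\lambda-\lambda'}\in\Big[\frac h\lambda-1.6\lambda',\ \frac h\lambda-0.3\lambda'\Big]\subset[-0.773,-0.245].$$
Since $\omega_1-\omega_1'=1/\lambda-1/\lambda'$, we have
$$s=\tilde\lambda+\lambda\lambda'\,\frac{h-h'}{\lambda-\lambda'}$$
for some $\tilde\lambda$ between $\lambda$ and $\lambda'$. Thus $0.24\le s\le0.31$.
\end{proof}

\subsection{Comparing cuts at every level}
For $j\ge1$, let $\X_j\subset\X_{j-1}$ be the set of two-sided concatenations of the \emph{blocks} $A_j$ and $B_j$, each taken with its decomposition into blocks. For $j\ge0$, a \emph{$j$-cut} is the first position of a block $A_j$ that follows a block $B_j$. Every $j$-cut is a cut. It has \emph{type} $(m,m')$ if the sequence around it reads
$$\ldots B_jA_j^mB_j^2\,\big|\,A_j^{m'}B_j\ldots,$$
where $m$ or $m'$ may be infinite. In $\X_{j+1}$, the $(j+1)$-cuts are exactly the $j$-cuts of type $(7,5)$.

\begin{lem}\label{lem:level}
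For each $j\ge0$ there is a number $\theta_j$, with $\theta_0>0.679$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item Consider all $j$-cuts in the sequences with periods $A_j^2B_j^2$ and $A_j^3B_j^2$ and in the members of $\X_{j+1}$. Sort them by type into five classes:
$$(2,2);\qquad(3,3);\qquad(5,5)\text{ or }(5,7);\qquad(7,7);\qquad(7,5).$$
Every value in one class exceeds every value in a later class, and all values exceed $\theta_j$.
\item Suppose that $\Lambda(\alpha)>\theta_j$ and that a tail of $(a_k)$ is a concatenation of $A_j$ and $B_j$. Then $(a_k)$ is eventually periodic with period $A_j$, $B_j$, $A_j^2B_j^2$ or $A_j^3B_j^2$, or some tail is a concatenation of $A_{j+1}$ and $B_{j+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $A=A_j$ and $B=B_j$. In (ii) we may assume that both blocks occur infinitely often. We shall see that all late runs of $B$ have length two, and all late runs of $A$ have length at least two. We shall also see that $j$-cuts of the following types have value below $\theta_j$:
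\begin{equation}\label{eq:bad}
\begin{gathered}
m=2,\ m'\ge3;\qquad m\ge4,\ m'=3;\qquad m=4,\ m'\ge4;\\
m\in\{6,8\},\ m'\ge5;\qquad m\ge9,\ m'\in\{5,7\}\cup[9,\infty].
\end{gathered}
\end{equation}
For the last type we may assume that all runs of $A$ have length at least three.

These facts imply (ii). By \eqref{eq:limit} and compactness, the types in \eqref{eq:bad}, taken in order, occur only finitely often in $(a_k)$. The first shows that the lengths of the runs of $A$ are eventually all $2$, or eventually all at least $3$. In the latter case, the second shows that they are eventually all $3$, or eventually all at least $4$. The remaining types then remove every length except $5$ and $7$.

Let $F_j^*$ be the value of the $j$-cut $\ldots AAB^2|AA\ldots$. Given any $j$-cut in $\X_j$, replace first its past and then its future by those of this reference cut. This writes its value as
$$F_j^*+I+J,$$
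where $I$ is given by Lemma \ref{lem:compare}(i) and $J$ by Lemma \ref{lem:compare}(ii). Of course $I=0$ if $m=\infty$, and $J=0$ if $m'=\infty$.

\medskip\noindent\emph{The case $j=0$.}
The claim about runs is Lemma \ref{lem:forbid}. For a cut of type $(m,m')$ at position $0$,
$$I=(-1)^{m+1}\Delta/D_m,\qquad J=(-1)^{m'}s\,e_{m'},$$
where $D_m=d_{m+3}$ and $e_{m'}=|\omega_1-\kappa|$. By \eqref{eq:table} and \eqref{eq:ref1}, $\Delta\in[0.159,0.188]$. If all runs of $2$'s have length at least three, \eqref{eq:ref2} improves this to $\Delta\in[0.162,0.177]$.

We have $D_2=31+12\omega_1$, $D_3=75+29\omega_1$ and $D_{i+1}=2D_i+D_{i-1}$. Moreover, $\omega_1$ is obtained from a point of $[0.3865,0.3868]$ by applying $y\mapsto1/(2+y)$ exactly $m'-2$ times. This gives the following bounds, where those for $D_i$ with $i\ge3$ assume $m'\ge3$.
$$\begin{array}{c|c|c}
i&D_i&10^5e_i\\\hline
2&[35.6,36.1]&[2740,2780]\\
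3&[86.9,87.2]&[475,482]\\
4&[209,211]&<83\\
5&[506,508]&[13.9,14.2]
\end{array}\qquad
\begin{array}{c|c|c}
i&D_i&10^5e_i\\\hline
6&[1223,1227]&<2.5\\
7&[2954,2960]&<0.42\\
8&[7131,7146]&<0.072\\
\ge9&>17200&<0.013
\end{array}$$
With $0.24\le s\le0.31$, we obtain these ranges for $10^5(I+J)$ in the five classes:
\begin{equation}\label{eq:ranges}
[129,422],\qquad[36,90],\qquad[27,35],\qquad[5.3,6],\qquad[1.07,2.7].
\end{equation}
For the first four types in \eqref{eq:bad}, $I+J$ is at most, respectively,
\begin{gather*}
-\frac{0.159}{36.1}+0.31\cdot0.00083,\qquad\frac{0.188}{506}-0.24\cdot0.00475,\\
-\frac{0.159}{211}+0.31\cdot0.00083,\qquad-\frac{0.159}{7146}+0.31\cdot0.000025.
\end{gather*}
All four numbers are negative. For the fifth type,
$$I+J\le\frac{0.177}{17200}+0.31\cdot1.3\cdot10^{-7}<1.04\cdot10^{-5}.$$
So $\theta_0=F^*+1.05\cdot10^{-5}$ has the required properties.

\medskip\noindent\emph{The case $j\ge1$.}
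Put $S_j=A_1A_2\cdots A_j$ and $Q_j=A_{j-1}^5\cdots A_1^5$, with $Q_1$ empty. All blocks have odd length, so the lengths of $S_j$ and $Q_j$ are congruent to $j$ and $j-1$ modulo $2$. Induction on \eqref{eq:words} shows the following.
\begin{itemize}
\item Two left-infinite concatenations, ending in $B_j$ and in $A_j$, have longest common suffix $S_j$. The preceding letters are $1$ and $2$, respectively, if $j$ is even, and $2$ and $1$ if $j$ is odd.
\item Two right-infinite concatenations, beginning with $B_j$ and with $A_j$, begin with $Q_jB_1$ and $Q_jA_1$, respectively, if $j$ is odd. If $j$ is even, these are interchanged.
\end{itemize}

Consider an occurrence of a word $w$, followed by a tail with continued fraction $y\in(0,1)$. The product of the $1/\omega_i$ over this occurrence is $K+K^-y$, where $K^-\le K$ are continuants depending only on $w$. Put $\langle w\rangle=K+K^-\kappa$. In $\X_0$, a tail beginning with five $2$'s has $|y-\kappa|<2.5\cdot10^{-5}$. For words made of $A_1$ and $B_1$ inside $\X_1$, the product therefore equals $\langle w\rangle$ up to this relative error. Likewise $\langle ww'\rangle=\langle w\rangle\langle w'\rangle$ up to the same relative error. Set
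$$X=\langle A\rangle,\qquad Y=\langle B\rangle>X,\qquad U=\frac{0.05}{\langle S_j\rangle Y^2},\qquad t=\frac{3\cdot10^{-5}}{\langle Q_j\rangle^2X^2U}.$$
For $j=1$ we have $X=169+99\kappa=210.0\ldots$, $Y=985+577\kappa=1224.0\ldots$ and $4.2<t<4.3$. Up to relative errors below $0.1\%$, passing to $j+1$ replaces
$$X,\quad Y,\quad\langle S_j\rangle,\quad\langle Q_j\rangle\qquad\text{by}\qquad X^5Y^2,\quad X^7Y^2,\quad X^5Y^2\langle S_j\rangle,\quad X^5\langle Q_j\rangle.$$
It thus replaces $t$ by $tX$, up to $1\%$. By induction, at every level,
\begin{equation}\label{eq:t}
X\ge200,\qquad4\le t\le X/40.
\end{equation}

Let $w$ consist of $r$ blocks $A$ and $r'$ blocks $B$, with $r+r'\le12$. Below, $\vartheta$ denotes a number in $[1,2.2]$, not always the same. Suppose that two $j$-cuts have the same future, and pasts ending in $Bw$ and $Aw$. In Lemma \ref{lem:compare}(i), $d_n$ then equals $\langle S_j\rangle X^rY^{r'}/\kappa$ up to $0.2\%$. So the first value minus the second is
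\begin{equation}\label{eq:past}
(-1)^{r+r'+1}\,\vartheta\,U\,X^{-r}Y^{2-r'}.
\end{equation}
Suppose instead that they have the same past, and futures beginning with $wB$ and $wA$. If $M$ is the length of $wQ_j$, then
$$\omega_1-\omega_1'=(-1)^M(\omega_{M+1}-\omega_{M+1}')\prod_{i=1}^M\omega_i\omega_i',\qquad\omega_{M+1}-\omega_{M+1}'=(-1)^j(e_5-e_7).$$
The numbers $\omega_0,\omega_0',\omega_M,\omega_M'$ are within $2.5\cdot10^{-5}$ of $\kappa$. Hence the product equals $(\langle Q_j\rangle X^rY^{r'})^{-2}$ up to $0.2\%$. Also $3.2<10^5s(e_5-e_7)<4.5$. By Lemma \ref{lem:compare}(ii), the first value minus the second is
\begin{equation}\label{eq:future}
(-1)^{r+r'}\,\vartheta\,U\,t\,X^{2-2r}Y^{-2r'}.
\end{equation}
Each further block increases the continuants by a factor of at least $200$. For longer $w$, the upper bounds for the sizes of \eqref{eq:past} and \eqref{eq:future} therefore remain valid if we count only some of the blocks.

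For a $j$-cut of type $(m,m')$ with $1\le m,m'\le9$, it follows that
$$I/U=(-1)^{m+1}\vartheta X^{-m},\qquad J/U=(-1)^{m'}\vartheta\,tX^{2-2m'}.$$
For larger $m$ or $m'$, the upper bound for the size at $9$ applies.

If the past ends in $AB$ or $BBB$, then \eqref{eq:past} gives $I\le-U$, while always $J\le2.2tX^{-2}U<U$. If $m'=1$, then $J\le-4U$, while always $I\le2.2U/X$. These cuts have value below $F_j^*$. We choose
$$\theta_j=F_j^*+\tfrac12UX^{-7},$$
and the claim about runs follows from \eqref{eq:limit}. For the five types in \eqref{eq:bad}, $(I+J)/U$ is at most, respectively,
\begin{gather*}
-X^{-2}+2.2tX^{-6},\qquad2.2X^{-5}-tX^{-4},\qquad-X^{-4}+2.2tX^{-6},\\
-X^{-8}+2.2tX^{-10},\qquad2.2X^{-9}+2.2tX^{-16}.
\end{gather*}
By \eqref{eq:t}, all five are less than $\frac12X^{-7}$.

It remains to prove (i). For type $(2,2)$ we have $(I+J)/U\ge(t-2.2)X^{-2}\ge1.8X^{-2}$. For the other types in (i), \eqref{eq:t} gives
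$$0.9X^{-m}\le(I+J)/U\le2.2X^{-m}.$$
This proves everything except the comparison of $(7,7)$ with $(7,5)$. Two such cuts both have pasts ending in $BA^7B^2$. By \eqref{eq:past}, exchanging the pasts changes a value by less than $2.2UX^{-8}$. By \eqref{eq:future}, changing the future from $A^5A\ldots$ to $A^5B\ldots$ lowers it by at least $4UX^{-8}$. So the cut of type $(7,5)$ has the smaller value.
\end{proof}

\subsection{Main proof}

\begin{proof}[Proof of Lemma \ref{lem:Lambda}]
We first observe that, for $j\ge1$:
\begin{quote}
$(*)$\quad If a position $k$ of a sequence in $\X_j$ is not a $j$-cut, then $F_k$ exceeds the value of every $j$-cut in $\X_j$.
\end{quote}
For $j=1$ this follows from Lemma \ref{lem:noncut} and \eqref{eq:ranges}. The step from $j$ to $j+1$ is Lemma \ref{lem:level}(i), since the $(j+1)$-cuts form the last class there.

Hence $\Lambda(\alpha_{4j+3}),\ldots,\Lambda(\alpha_{4j+6})$ are the values of $j$-cuts of types $(2,2)$, $(3,3)$, $(5,5)$ and $(7,7)$. For $j=0$ we use Lemma \ref{lem:noncut} and \eqref{eq:ranges} in place of $(*)$. Every later $\Lambda(\alpha_n)$ is the value of a $j$-cut of type $(7,5)$ in $\X_{j+1}$. By Lemma \ref{lem:level}(i), the sequence $(\Lambda(\alpha_n))_{n\ge3}$ decreases strictly, and its limit satisfies $\Lambda_\infty\ge\theta_j$ for all $j$. In particular, $0.679<\Lambda_\infty<\Lambda(\alpha_4)<0.681$.

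Next, $\Lambda(\alpha_3)<0.685$ by \eqref{eq:ranges}, and $0.73<\Lambda(\alpha_2)<0.76$ by \eqref{eq:F} and \eqref{eq:ref1}. Since $P_{q_k}(\varphi)\to2.407\ldots$ \cite{VM}, we have $\Lambda(\alpha_1)>0.87$. So the whole sequence decreases strictly. By \eqref{eq:limit}, $\Lambda$ is constant on the equivalence class of each $\alpha_n$.

Let $\alpha$ be limiting, and let $j\geq1$. Its limit sequences lie in $\X_{j+1}$, so they contain $j$-cuts. By $(*)$, $\Lambda(\alpha)$ is the value of a $j$-cut in $\X_j$. The same is true of $\Lambda(\alpha_{4j+3})$. All $j$-cuts agree on the word $B_j|A_j$, and $F_0$ is uniformly continuous. Letting $j\to\infty$ gives $\Lambda(\alpha)=\Lambda_\infty$.

Finally, suppose that $\Lambda(\alpha)>\Lambda_\infty$ and that $\alpha$ is equivalent to no $\alpha_n$. By Lemma \ref{lem:forbid} and repeated use of Lemma \ref{lem:level}(ii), $\alpha$ is limiting. Then $\Lambda(\alpha)=\Lambda_\infty$, a contradiction.
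\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:hurwitz} and \ref{thm:markov}]
If $\alpha$ is equivalent to $\alpha_n$, then $\Lambda(\alpha)=\Lambda(\alpha_n)>\log1.8$. Lemma \ref{lem:reduction} gives
$$L(\alpha)=e^{\Lambda(\alpha_n)}\inf_{M\ge0}P_M(\alpha).$$
For $\alpha=\alpha_n$ the infimum is $P_0=1$. When $n\ge2$, this follows from Lemmas \ref{lem:reduction} and \ref{lem:small}. When $n=1$, it follows from Hauke's theorem \cite[Theorem 2]{H1} that $\min_{N\ge1}P_N(\varphi)=P_1(\varphi)=1.86\ldots$. Thus $C_n=e^{\Lambda(\alpha_n)}$. Together with Lemma \ref{lem:Lambda}, this proves (i), (ii) and the inequality in (iii), with $C_\infty=e^{\Lambda_\infty}$.

Now let $\alpha=[0;W_1W_2W_3\ldots]$, where each $W_j\in\{A_j,B_j\}$ is chosen freely. Concatenations beginning with $A_j$ and with $B_j$ are different, so we obtain uncountably many numbers. Each is limiting and satisfies the hypothesis of Lemma \ref{lem:small}. Lemma \ref{lem:reduction} then gives $L(\alpha)=e^{\Lambda(\alpha)}=C_\infty$. This completes the proof of Theorem \ref{thm:markov}, which contains Theorem \ref{thm:hurwitz}.
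\end{proof}

\section{Concluding remarks}

\subsection{Dependence on the first partial quotients}
Unlike the Lagrange constant, $L$ is not constant on equivalence classes. Theorem \ref{thm:markov}(ii) describes the dependence exactly for the classes of the $\alpha_n$. For example, $L(\alpha)=L(\varphi)$ if and only if $\alpha$ is equivalent to $\varphi$ and $P_M(\alpha)\ge1$ for all $M$. Taking $M=1$ gives $L([0;a,1,1,\ldots])\le2\pi C_1/a$. So $L$ has infimum zero on the numbers whose partial quotients are eventually at most $3$, as Gayfulin and Hauke \cite{GH} expected.

\subsection{Values below $C_\infty$}
Lemmas \ref{lem:reduction} and \ref{lem:small} give the explicit bound $P_N(\alpha)\ge1.8$, for all $N\ge1$, on a Cantor set of numbers $\alpha$. On this set they also give the exact formula $L(\alpha)=e^{\Lambda(\alpha)}$. We have not determined the set of values of $L$ below $C_\infty$. It is natural to ask whether it contains an interval $[0,c]$, in analogy with Hall's ray in the Lagrange spectrum.

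\end{document}
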